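\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[a4paper]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\amb}{\mathsf{amb}}
\newcommand{\camb}{\mathsf{camb}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ew}{\varepsilon}
\newcommand{\aab}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{Ambiguity beyond Commutativity:\\
Polynomial Witnesses and Regularity for Finite-Turn Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{ambiguity} $\amb_{G,X}$ of a context-free grammar $G$ with start symbol $X$
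maps every word to its number of derivation trees. Modulo commutativity, one can decide
whether two such series are equal and whether one of them is rational. Without
commutativity, both questions are open. We study them for grammars whose sentential
forms contain at most $k$ variables, which correspond to finite-turn pushdown automata.

For every fixed $k$, we show that two such grammars of different ambiguity already
differ on a word of polynomial length. Multiplicity equivalence, and language
equivalence in the unambiguous case, can therefore be tested in randomized polynomial
time. This improves the known $\mathsf{coNP}$ bound even for deterministic finite-turn
automata. We also show that it is decidable whether $\amb_{G,X}$ is rational, and hence
whether an unambiguous finite-turn automaton accepts a regular language. Both results
rest on a partial fraction decomposition that removes one turn.
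\end{abstract}

\section{Introduction}

\paragraph*{Motivation}
Green et al.\ \cite{GKT07} describe the provenance of a Datalog query by a power series
in commuting identifiers, one for each fact of the database. Consider the program
\[
\begin{array}{lcl}
\text{sg}(X,Y) & :\!- & \text{flat}(X,Y).\\
\text{sg}(X,Y) & :\!- & \text{up}(X,X'),\ \text{sg}(X',Y'),\ \text{down}(Y',Y).
\end{array}
\]
It is a chain program and corresponds to the grammar $S\to f\mid uSd$. Given a database
with $m$ nodes, arrange the identifiers of each input relation in an $m\times m$ matrix.
The provenance is then obtained by substituting these matrices for the letters in the
series $\amb_{G,S}=\sum_j u^jfd^j$. Path-shaped databases pick out single coefficients.
So two chain programs have the same provenance on \emph{all} databases if and only if
their grammars have the same ambiguity, as series in \emph{noncommuting} letters.

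For grammars in which every word has finitely many derivation trees, this is the
\emph{multiplicity equivalence problem}. It contains the equivalence problem for
unambiguous grammars, and it is interreducible with that for probabilistic pushdown
automata \cite{FJKW14}. Its decidability has been open for decades. What is missing is a
bound on the length of a shortest word on which two given grammars differ.

The commutative image $\camb_{G,X}$ of the ambiguity is much better understood.
Luttenberger and Schlund \cite{LS11} approximate it by nonexpansive grammars, whose
commutative ambiguity is rational, and deduce that $\camb_{G,X}$ is rational when
multiplicities are counted up to a threshold. They point out that, without
commutativity, their approximations are no longer described by regular expressions.
Indeed, the series above is not rational. So the linear algebra by which weighted
automata are compared fails already for linear grammars.

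\paragraph*{Contribution and related work}
Call a grammar \emph{$k$-bounded} if no variable derives a sentential form with more
than $k$ variables. The $1$-bounded grammars are the linear ones. The grammars that are
$k$-bounded for some $k$ generate exactly the ultralinear languages, that is, the
languages of finite-turn pushdown automata \cite{GS66}. We prove the following.
\begin{itemize}
\item Two $k$-bounded grammars of total size $n$ that differ in ambiguity do so on a
word of length at most $n^{c}$, where $c$ is computable from $k$
(Theorem~\ref{thm:main}). Rules may carry weights from any field of characteristic zero.
\item For fixed $k$, multiplicity equivalence is in $\mathsf{coRP}$. So is language
equivalence of unambiguous $k$-bounded grammars and of unambiguous $k$-turn pushdown
automata (Corollary~\ref{cor:corp}).
\item If the ambiguity of a $k$-bounded grammar is rational, then it is recognized by a
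weighted automaton whose size is singly exponential for fixed $k$
(Theorem~\ref{thm:rat}). Hence rationality is decidable, and so is regularity for
unambiguous finite-turn automata (Corollary~\ref{cor:reg}).
\end{itemize}
Every $k$-bounded grammar is nonexpansive, but not conversely. We do not settle the
problem for all nonexpansive grammars, nor for general ones.

For \emph{deterministic} finite-turn automata, equivalence was shown decidable by Valiant
\cite{Val74}. Beeri \cite{Bee76} bounded the running time, and S\'enizergues \cite{Sen03}
placed the problem in $\mathsf{coNP}$ for a fixed number of turns. Equivalence
\cite{Sen01} and regularity \cite{Ste67} are decidable for all deterministic pushdown
automata. Multiplicity equivalence is decidable modulo commutativity and on bounded
languages \cite{KS86,BCN23}, and rationality of $\camb_{G,X}$ over $\mathbb{Q}$ is
decidable \cite{GG18}. The theorem of Harju and Karhum\"aki on multitape automata
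\cite{HK91}, and Worrell's randomized algorithm \cite{Wor13}, cover linear grammars in
which a special letter marks the position of the turn. Here the turns are not marked, so
that derivations turning at different positions may cancel each other. We know of no
published length bound in this situation, even for $k=1$.

Our linear algebra over a skew field in Lemma~\ref{lem:lin} follows the idea of
\cite{HK91}. Evaluation at generic matrices is used as in \cite{BW05,Wor13}. The plan of
recovering a rational function from its poles, at which it factors into simpler pieces,
is borrowed from the recursion for scattering amplitudes in \cite{BCFW05}. We use two
theorems from algebra: Razmyslov's bound in the Nagata--Higman theorem, and a bound of
Derksen and Makam on linear pencils.

\paragraph*{Structure of the paper}
Section~\ref{sec:pre} introduces systems of bounded rank and their evaluation at
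matrices. In Section~\ref{sec:turn} we show that certain derivatives of a series have
smaller rank, provided that an associated generating function has no moving poles.
Section~\ref{sec:wit} verifies this condition for series whose short words all have
coefficient zero, and derives the length bound. Section~\ref{sec:reg} applies the same
construction to rational series. Routine proofs are deferred to the appendix.

\section{Preliminaries}\label{sec:pre}

Let $\F$ be a field of characteristic zero and $A$ a finite alphabet. We write $(f,w)$
for the coefficient of the word $w$ in $f\in\F\aab{A}$. The \emph{order} $\ord f$ is the
length of a shortest word with $(f,w)\ne0$, and $\ord 0=\infty$. The \emph{derivative}
by a word $u$ is $\partial_uf=\sum_v(f,uv)\,v$. We extend it linearly to polynomials $u$.
For a family $(Q_a)_{a\in A}$ of square matrices and $w=a_1\cdots a_r$, set
\[
Q_w=Q_{a_1}\cdots Q_{a_r}\qquad\text{and}\qquad Q^w=Q_{a_r}\cdots Q_{a_1},
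\]
again extended linearly to polynomials.

A series is \emph{rational of size $n$} if it equals $\alpha(I-\sum_a aA_a)^{-1}\beta$
for $n\times n$ matrices $A_a$, a row $\alpha$ and a column $\beta$ over $\F$. The least
such $n$ is its \emph{Hankel rank}, the dimension of the span of its derivatives. A
representation is minimal if and only if the vectors $A_w\beta$ span all columns and the
vectors $\alpha A_w$ span all rows. The same criterion holds for matrices of series. A
nonzero rational series of size $n$ has order less than $n$; see \cite{BR11}. Order and
Hankel rank do not change under field extensions, so we assume in the proofs that $\F$ is
algebraically closed.

\paragraph*{Systems}

\begin{definition}\label{def:sys}
A \emph{system} of size $n$ consists of a row $y=(y_1,\dots,y_n)$ of variables,
\emph{ranks} $\rho(i)\ge1$, and an equation
\begin{equation}\label{eq:sys}
y=\gamma+\sum_a a\,y\,L_a+y\,B,\qquad B=\sum_a aR_a+\sum_l y_lS_l .
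\end{equation}
Here $\gamma$ is a row and $L_a,R_a,S_l$ are matrices over $\F$, subject to
\[
L_a(j,i)=R_a(j,i)=0\ \text{ if }\rho(j)>\rho(i),\qquad
S_l(j,i)=0\ \text{ if }\rho(j)+\rho(l)>\rho(i).
\]
\end{definition}

By induction on rank and word length, a system has a unique solution in $\F\aab{A}$,
which we also denote by $y$. For $k\ge1$, a series has \emph{rank $k$ and size $n$} if it
is a linear combination of the variables of a system of size $n$ with all $\rho(i)\le k$.
The series of \emph{rank $0$} are the rational ones. Rank and size are always meant as
upper bounds. For $k\ge2$, a \emph{split series of rank $k$} is a linear combination of
products $y_jy_l$ with $\rho(j)+\rho(l)\le k$, taken from a system with all $\rho(i)<k$.
The split series of rank $1$ are, by convention, the rational series.

In each proof, $k$ is fixed and $n\ge2$ is the size of the given series. A number is
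\emph{small} if it is at most $n^c$ for some $c$ computable from $k$. The constant may
change from one occurrence to the next, but never depends on the field, the coefficients
or the alphabet. A series is small if its size is, and a word is \emph{short} if its
length is small. We say that $\ord f$ is \emph{large} if it exceeds a suitable small
number.

\begin{lemma}\label{lem:closure}
The small series of rank $k$ are closed under linear combinations with a small number of
terms, and under multiplication by small rational series on either side. The same holds
for the small split series of rank $k$. The latter include the small series of rank $k-1$
and are small series of rank $k$. The product of small series of ranks $i,j\ge1$ is a
small split series of rank $i+j$.
\end{lemma}

\paragraph*{Evaluation at matrices}
A \emph{point} of dimension $d$ is a family $Q=(Q_a)$ of $d\times d$ matrices over an
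extension field of $\F$. Let $\Delta(Q)$ be the determinant of the linear map
\begin{equation}\label{eq:jac}
(Z_i)_i\ \longmapsto\
\Bigl(Z_i-\sum_{a,j}\bigl(L_a(j,i)\,Q_aZ_j+R_a(j,i)\,Z_jQ_a\bigr)\Bigr)_i
\end{equation}
on $n$-tuples of $d\times d$ matrices. The point is \emph{regular} if $\Delta(Q)\ne0$.
Then \eqref{eq:sys}, with $Q_a$ in place of $a$, has a unique solution $y(Q)$, which is
found rank by rank. This defines $f(Q)$ for every series $f$ built from the system.

The \emph{generic point} $\Omega$ has distinct indeterminates as entries. It is regular,
and $f(\Omega)$ is a matrix of rational functions with Taylor series
$\sum_w(f,w)\Omega_w$. So $f(Q)$ depends on $f$ only, and not on the system. We say that
$f$ \emph{vanishes in dimension $d$} if $f(\Omega)=0$.

A \emph{chain} is a point whose matrices are block upper bidiagonal, with blocks over
$\F$ above the diagonal. In a \emph{$Q$-chain} all diagonal blocks are $Q$. In a
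\emph{generic chain of level $\ell$} they are independent generic points of dimension
$\ell$. At a chain, $\Delta$ is a product of factors that depend only on pairs of
diagonal blocks. In particular, if $Q$ is regular, then so is every $Q$-chain.

\begin{lemma}\label{lem:eval}
Let $f$ have rank $k\ge1$ and size $n$.
\begin{enumerate}
\item[(a)] In dimension $d$, the entries of $\Delta(\Omega)^{2k-1}f(\Omega)$ are
polynomials of degree at most $(2k-1)nd^2$. If $\ord f$ exceeds this number, then $f$
vanishes in dimension $d$.
\item[(b)] Let $Q$ be regular of dimension $d$, and let $X=(X_a)$ consist of $d\times d$
matrices of linear forms in the letters of some alphabet. Then \eqref{eq:sys} has a
unique solution $y(Q+X)$ in matrices of series. The entries of $y_i(Q+X)$ are variables
of rank $\rho(i)$ in a system of size $nd^2$. The coefficient of a word of length $r$ in
$f(Q+X)$ is the upper right block of the value of $f$ at a $Q$-chain with $r+1$ blocks.
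\item[(c)] Write $f^Q$ for $f(Q+X)$ when the entries of $X$ are distinct letters.
Substituting generic $d'\times d'$ matrices for these letters gives the Taylor series at
$Q\otimes I$ of $f(\Omega)$ in dimension $dd'$. In particular, $f^Q=0$ implies $f=0$.
\item[(d)] For a short word $v$, the series $\partial_vf$ is small of rank $k$, and it is
split if $f$ is.
\end{enumerate}
\end{lemma}

Combining (d), (a) and (b), we obtain a fact that will be used twice:
\begin{equation}\label{eq:large}
\begin{minipage}{0.85\textwidth}
Let $v$ be short, let $r$ be small, and let $Q$ be a regular point of small dimension. If
$\ord f$ is large, then all entries of $(\partial_vf)^Q$ have order greater than $r$.
\end{minipage}
\end{equation}

\paragraph*{The free field}
A \emph{pencil} is a square matrix whose entries are affine linear in the letters. The
\emph{free field} $\FF$ over $A$ is a skew field containing the rational series
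\cite{Coh06}. Every matrix over $\FF$ can be written as $\alpha N^{-1}\beta$ with scalar
matrices $\alpha,\beta$ and a pencil $N$ that is invertible over $\FF$. We call the matrix
\emph{small} if $N$ has small size, and \emph{defined at $Q$} if $N(Q)$ is invertible. We
need three facts.
\begin{enumerate}
\item[(F1)] Sums and products of a small number of small matrices of small format are
small. So are their submatrices and inverses.
\item[(F2)] An identity between sums and products of matrices over $\FF$ holds at every
point at which these matrices are defined.
\item[(F3)] A pencil of size $s$ that is invertible over $\FF$ is invertible at the
generic point of every dimension $d\ge s$.
\end{enumerate}
The first two are standard, see the appendix. The third is the theorem of Derksen and
Makam \cite{DM17}. Thus, given finitely many systems and finitely many small matrices
over $\FF$, there is a small $\ell$ such that the points over $\F$ of dimension $\ell$
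that are regular for all the systems, and at which all the matrices are defined, form a
nonempty Zariski-open set. We call these points \emph{general}. At a general point $Q$, a
small $g\in\FF$ yields a matrix $g^Q$ of small rational series. The descriptions of
coefficients and Taylor series in Lemma~\ref{lem:eval}(b),(c) apply to $g^Q$ as well.

Let $\nu$ be an $s\times s$ matrix over $\FF$. The column space is the direct sum of the
kernel and the image of $\nu^s$, and $\nu$ is invertible on the image. The \emph{Drazin
inverse} $\nu^D$ is zero on the first summand and inverts $\nu$ on the second. It
satisfies
\[
\nu\nu^D=\nu^D\nu,\qquad \nu^D\nu\nu^D=\nu^D,\qquad \nu^{s+1}\nu^D=\nu^s .
\]
We have $\nu^D=U(V\nu U)^{-1}V$, where $U$ is a maximal independent set of columns of
$\nu^s$ and $V$ a maximal independent set of its rows. So if $s$ and $\nu$ are small,
then so is $\nu^D$.

\paragraph*{Nil algebras}
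We use the Nagata--Higman theorem with the bound of Razmyslov \cite{Raz74}: if every
element $z$ of an associative, not necessarily unital, algebra over $\F$ satisfies
$z^n=0$, then every product of $n^2$ elements is zero.

\section{Removing a Turn}\label{sec:turn}

In this section, we fix $k\ge1$, a system \eqref{eq:sys} of size $n$ with all
$\rho(i)\le k$, and a series
\[
f=y\,h,\qquad h_j=\beta_j+\sum_l\delta_{jl}\,y_l,\qquad
\delta_{jl}=0\ \text{ if }\rho(j)+\rho(l)>k .
\]
This covers all series of rank $k$ and, for $k\ge2$, the split ones.

We first describe the idea informally. Suppose that a pushdown automaton reads a prefix
$e^j$, and sum over $j$ with weight $t^j$. A run that turns inside the prefix has one
turn less to spend on the rest of the word. A run that does not turn pushes the $j$-th
power of some matrix $\mu$, and so contributes a factor $(1-t\mu)^{-1}$. The stack is
popped against the rest of the word. Once matrices are substituted for the letters, the
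poles of this factor therefore \emph{move} with these matrices. If the sum over all runs
has no moving poles, then it is determined by its other poles, and only the runs of the
first kind contribute to those.

\begin{definition}
A \emph{probe} is a pair $(u,e)$ of polynomials, both recognized by small acyclic
weighted automata, such that $(e,\ew)=0$ and $L^e=0$.
\end{definition}

The condition $L^e=0$ will ensure that all finite poles of $(1-t\mu)^{-1}$ move. An extra
factor $e^n$ will remove the contribution at infinity. The next lemma, a consequence of
the Nagata--Higman theorem, shows that prefixes of this form are enough.

\begin{lemma}\label{lem:probe}
Every word of length $n^2(n^2+1)$ is a linear combination of shorter words and of at most
$2^s$ polynomials $ue^nu'$, where $s$ is small and each $(u,e)$ is a probe.
\end{lemma}

Fix a probe $(u,e)$ and a commuting indeterminate $t$, and set
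\[
\Phi=\sum_{j\ge0}t^j\,\partial_{ue^{n+j}}f .
\]
We derive a linear system for $\Phi$. Take an acyclic automaton for $ue^n$ that leads from
an initial state to a state $*$. Attach an acyclic automaton for $e$ as a loop at $*$, and
multiply the transitions leaving $*$ by $t$. This gives matrices $P_a$ of small dimension
$d$, affine linear in $t$ and acyclic at $t=0$, and unit vectors $\xi,\eta$ such that
$\sum_w(\xi P_w\eta)\,w=\sum_jt^jue^{n+j}$. For a series $g$, put
\[
g(P)=\sum_w(g,w)P_w,\qquad Dg=\sum_{w\ne\ew}P_w\eta\ \partial_wg .
\]
Both sums converge $t$-adically. We have
\[
\Phi=\xi\,Df,\qquad Da=P_a\eta,\qquad D(gg')=(Dg)\,g'+g(P)\,Dg' .
\]
Applying $D$ to \eqref{eq:sys} and to $f$, we obtain for the columns $Z_i=Dy_i$
\begin{align*}
Z_i&=\sum_{a,j}L_a(j,i)\,P_a(\eta\,y_j+Z_j)+\sum_jZ_jB(j,i)
 +\sum_jy_j(P)\Bigl(\sum_aR_a(j,i)P_a\eta+\sum_lS_l(j,i)Z_l\Bigr),\\
\Phi&=\sum_j\xi Z_jh_j+\sum_{j,l}\delta_{jl}\,\xi\,y_j(P)Z_l .
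\end{align*}
Collect the entries of all $Z_i$ in one row $z$ of length $dn$, and give the positions
that come from $Z_i$ the rank $\rho(i)$. Only scalars multiply these entries from the
left, and scalars commute with letters. So the equations take the form $z=\sigma+zJ$ and
$\Phi=z\kappa$, that is,
\begin{equation}\label{eq:phi}
\Phi=\sigma(I-J)^{-1}\kappa .
\end{equation}
The entries of $\sigma,J,\kappa$ are linear combinations of $1$, the letters and the
variables $y_j$. By Lemma~\ref{lem:eval}(a), their coefficients are rational functions of
$t$ of small degree, with denominator $\Delta(P)^{2k-1}$. Moreover $J(p,q)=0$ if
$\rho(p)>\rho(q)$, and
\begin{equation}\label{eq:ranks}
\text{a variable in }\ \sigma(p),\ \ J(p,q),\ \ \kappa(q)\ \text{ has rank at most }\
\rho(p),\ \ \rho(q)-\rho(p),\ \ k-\rho(q),
\end{equation}
respectively.

Write $I-J=N-O$, where $N$ holds the entries between positions of equal rank. Then
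$N=N_0+tN_1$ for a pencil $N_0$ and a scalar matrix $N_1$. Let $\theta(t,Q)$ be the
determinant of $N$ at a point $Q$. We claim that
\begin{equation}\label{eq:theta}
\theta(t,0)=1 .
\end{equation}
Indeed, at $Q=0$ the matrix $N$ consists of the diagonal blocks of the block triangular
map $Z\mapsto Z-\sum_aP_aZL_a$. The states other than $*$ span an acyclic graph.
Eliminating them leaves the Schur complement $I-tL^e=I$. With $T=N^{-1}$, we thus have
\begin{equation}\label{eq:neumann}
(I-J)^{-1}=\sum_{i<k}T(OT)^i .
\end{equation}
Put $\chi(t)=\Delta(P)^{(2k-1)(k+1)}$. This polynomial has small degree and satisfies
$\chi(0)=1$. It clears all denominators that $\sigma$, $O$ and $\kappa$ contribute to
\eqref{eq:phi} and \eqref{eq:neumann}.

\begin{lemma}\label{lem:dec}
Let $M_a=L_a(I-B)^{-1}$ and $\mu=M^e$. Then $\Phi=\Phi_0+\Phi_1$, where
\[
\Phi_0=y\,(1-t\mu)^{-1}\mu^n\,M^u\,h
\]
and $\Phi_1$ is a sum of a small number of products with $O(k)$ factors. Each factor is
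an entry of $T$, a letter, a variable, or a rational function of $t$ of small degree. In
each product the ranks of the variables add up to at most $k-1$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_0+\sigma_1$, $J=J_0+J_1$ and $\kappa=\kappa_0+\kappa_1$, where the
index $1$ collects the terms that contain some $y_j(P)$. Set
$\Phi_0=\sigma_0(I-J_0)^{-1}\kappa_0$. Without the terms of index $1$, the equation for
the matrix $Z=(Z_1,\dots,Z_n)$ reads $Z=\sum_aP_a(\eta y+Z)M_a$. Its solution is
$\sum_{w\ne\ew}P_w\eta\,y\,M^w$, which gives the formula for $\Phi_0$.

Now expand $\Phi$ by \eqref{eq:neumann}. In each product the bounds \eqref{eq:ranks} add
up to $k$. The products in $\Phi_1$ are those that use $\sigma_1$, $J_1$ or $\kappa_1$.
These three contain no variables, whereas the corresponding bound in \eqref{eq:ranks} is
at least $1$: ranks are positive, $J_1$ strictly increases the rank, and $\kappa_1(q)=0$
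if $\rho(q)=k$.
\end{proof}

At a generic chain $\Omega$, the matrix $\Phi(\Omega)$ is a rational function of $t$. The
finite poles of $\chi\Phi(\Omega)$ are roots of $\theta(t,W)$ for diagonal blocks $W$ of
$\Omega$. By \eqref{eq:theta}, no such root lies in $\F$. We call a finite pole outside
$\F$ a \emph{moving pole}. We say that $\Phi$ has \emph{no moving poles at level $\ell$}
if it has none at any generic chain of level $\ell$. Equivalently, $\chi\Phi(\Omega)$ is
a polynomial in $t$ for all these chains.

\begin{theorem}\label{thm:turn}
There is a small $\ell$ with the following property. If $\Phi$ has no moving poles at
level $\ell$, then at a general point $Q$ of dimension $\ell$ all entries of
$(\partial_{ue^n}f)^Q$ are small series of rank $k-1$.
\end{theorem}

\begin{proof}
For a rational function $\varphi(t)$, set
\[
\Pi\varphi=[t^0]_\infty\,\varphi+\sum_{\chi(\tau)=0}\ \sum_{i\ge1}(-\tau)^{-i}\,
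[(t-\tau)^{-i}]_\tau\,\varphi ,
\]
where the brackets denote Laurent coefficients at $\infty$ and at $\tau$. By partial
fractions, $\Pi\varphi=\varphi(0)$ whenever $\chi\varphi$ is a polynomial.

Let $T_\tau=(N_0+\tau N_1)^{-1}$, which is a matrix of small rational series by
\eqref{eq:theta}, and let $\nu=-T_0N_1$. The expansions of $T$ at $\tau$ and at $\infty$
are
\begin{equation}\label{eq:laurent}
\sum_{i\ge0}(\tau-t)^i(T_\tau N_1)^iT_\tau
\qquad\text{and}\qquad
\Bigl(\sum_{0\le i<dn}t^i\nu^i(1-\nu\nu^D)-\sum_{i\ge1}t^{-i}(\nu^D)^i\Bigr)T_0 .
\end{equation}
Insert them into $\Phi_1$ and apply $\Pi$. Each product in $\Phi_1$ has $O(k)$ factors,
each factor has poles of small order, and $\chi$ has a small number of roots. The result
is therefore a formal sum $\Psi$ of a small number of products of variables and small
elements of $\FF$. In each product the ranks add up to at most $k-1$.

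The matrix $\mu$ is block triangular with respect to the ranks. Its diagonal blocks
$\mu_\rho$ are matrices of small rational series, and their sizes $n_\rho$ add up to $n$.
Choose $\ell$ and $Q$ general for the systems involved, for $T_0$, $\nu^D$ and all
$T_\tau$ with $\chi(\tau)=0$, for the diagonal blocks of $(I-B)^{-1}$, and for all
$\mu_\rho^D$. Let $Q'$ be any $Q$-chain. We make three observations.

First, $\Pi\Phi(Q')=(\partial_{ue^n}f)(Q')$. To see this, let $\Omega$ be the generic
chain with the same blocks above the diagonal as $Q'$. Then $\chi\Phi(\Omega)$ is a
polynomial in $t$. Its coefficients are defined at $Q'$, because $\Delta(Q')\ne0$ and
$\theta(0,Q)\ne0$, and they specialize to the Taylor coefficients of $\chi\Phi(Q')$ at
$t=0$. So $\chi\Phi(Q')$ is a polynomial as well.

Second, $\Pi\Phi_0(Q')=0$. The formula $\Phi_0=\sigma_0(I-J_0)^{-1}\kappa_0$ shows that
there is no pole at a root $\tau$ of $\chi$, since $\theta(\tau,Q)\ne0$. By (F2) we have
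$\mu_\rho^{n_\rho}=\mu_\rho^{n_\rho+1}\mu_\rho^D$ at $Q'$. Hence $0$ has multiplicity at
most $n_\rho$ in the minimal polynomial of $\mu_\rho(Q')$, and at most $n$ in that of
$\mu(Q')$. Thus $\mu(Q')^n$ kills the generalized eigenspace of $0$. By
Lemma~\ref{lem:dec}, $\Phi_0(Q')$ tends to $0$ at $t=\infty$.

Third, $\Pi\Phi_1(Q')=\Psi(Q')$, because \eqref{eq:laurent} is valid at $Q'$ by (F2).

So $\partial_{ue^n}f$ and $\Psi$ agree at all $Q$-chains. By Lemma~\ref{lem:eval}(b),
$(\partial_{ue^n}f)^Q=\Psi^Q$. By the same lemma and Lemma~\ref{lem:closure}, the entries
of $\Psi^Q$ are small series of rank $k-1$.
\end{proof}

\begin{example}
The equation $S=aSb+aa^*+b^*$ comes from an unambiguous linear grammar. We have
$\partial_aS=Sb+a^*$. Taking simply the prefixes $a^j$, we find
\[
\sum_{j\ge0}t^j\partial_{a^j}S
=\underbrace{S\,(1-tb)^{-1}}_{\Phi_0}
+\underbrace{\frac{t}{1-t}\;a^*(1-tb)^{-1}}_{\Phi_1}.
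\]
Both summands have moving poles, namely the reciprocals of the eigenvalues of the matrix
substituted for $b$. In the sum these poles cancel. The remaining pole $t=1$ occurs only
in $\Phi_1$, where the polar part is $a^*b^*/(1-t)$. Setting $t=0$ gives $S=a^*b^*$, a
series of rank $0$. For $S=aSb+1$, in contrast, we have $\Phi_1=0$, and the moving poles
remain.
\end{example}

\section{Length of Witnesses}\label{sec:wit}

\begin{theorem}\label{thm:main}
For every $k$ there is a constant $c_k$, computable from $k$, such that every nonzero
series of rank $k$ and size $n\ge2$ over a field of characteristic zero has order at most
$n^{c_k}$.
\end{theorem}

Let $(H_k)$ denote this statement for a given $k$, and $(H_k')$ its restriction to split
series. Both $(H_0)$ and $(H_1')$ are the classical bound for rational series. The theorem
follows by induction from Lemmas~\ref{lem:split} and~\ref{lem:lin} below.

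We begin with the moving poles of a split series. Such a pole belongs to one block of the
chain. The polar part factors into a contribution from the left of this block and one
from its right, and both have smaller rank.

\begin{lemma}\label{lem:moving}
Let $k\ge2$ and assume $(H_{k-1})$. Let $f$ be split of rank $k$, let $(u,e)$ be a probe,
and let $\ell$ be small. If $\ord f$ is large, then $\Phi$ has no moving poles at level
$\ell$.
\end{lemma}

\begin{proof}
Let $W$ be a diagonal block of a generic chain $\Omega$ of level $\ell$. Let $\K$ be the
algebraic closure of $\F(W)$, and let $\tau\in\K$ be a root of $\theta(t,W)$. We show that
$\Phi(\Omega)$ has no pole at $\tau$. For words $v,v'$, put
\[
\Phi[v,v']=\sum_w(\Phi,vwv')\,W_w .
\]
Expand $\Phi(\Omega)$ as a power series in the entries of the other diagonal blocks. Its
coefficients are linear combinations of entries of the $\Phi[v,v']$ and of coefficients
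of $\Phi$. The latter lie in $\F(t)$ and so have no pole at $\tau$. Apart from
$\theta(t,W)$, all denominators of $\Phi(\Omega)$ are nonzero when $t=\tau$ and the other
diagonal blocks are $0$; here we use \eqref{eq:theta} and $\chi(\tau)\ne0$. So it
suffices to show that no $\Phi[v,v']$ has a pole at $\tau$.

Take two disjoint copies $A_1,A_3$ of the alphabet, and substitute for $a$ the matrix
\[
U_a=\begin{pmatrix}a_1I&a_1I&0\\ 0&W_a&a_3I\\ 0&0&a_3I\end{pmatrix}.
\]
This is a substitution as in Lemma~\ref{lem:eval}(b). Each $\Phi[v,v']$ is the coefficient
of $v_1v'_3$ in one of the blocks $(1,2)$, $(1,3)$, $(2,2)$, $(2,3)$ of $\Phi(U)$, where
$v_1$ and $v'_3$ are the copies of $v$ and $v'$.

The matrices $\sigma(U)$, $J(U)$, $\kappa(U)$ are upper triangular with respect to the
three blocks. Let $G_1,G_2,G_3$ be the inverses of the diagonal blocks of $I-J(U)$. Invert
$I-J(U)$ blockwise in \eqref{eq:phi}. The terms that involve $G_2$ add up to
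\[
\Lambda\,G_2\,\Gamma,\qquad\text{where}\qquad
\Lambda=\sigma_{\bullet2}+\sigma_{\bullet1}G_1J_{12},\qquad
\Gamma=\kappa_{2\bullet}+J_{23}G_3\kappa_{3\bullet}.
\]
The matrix $G_2$ has entries in $\K(t)$ and a pole of small order at $\tau$. All other
ingredients are regular at $\tau$. The matrix $\Lambda$ involves only letters from $A_1$,
and $\Gamma$ only letters from $A_3$.

Expand $G_1$ and $G_3$ by \eqref{eq:neumann} and the first formula in \eqref{eq:laurent}.
In a product that contributes to a column of $\Lambda$ at a position of rank $\rho$, the
ranks add up to at most $\rho$, by \eqref{eq:ranks}. For a row of $\Gamma$ they add up to
at most $k-\rho$. Since $f$ is split, we have $1\le\rho\le k-1$. By
Lemmas~\ref{lem:closure} and~\ref{lem:eval}(b), the Taylor coefficients of $\Lambda$ and
$\Gamma$ at $\tau$ of small index thus consist of small series of rank $k-1$ over $\K$.

Suppose that $\Phi(U)$ has a pole at $\tau$. Then some entry of some polar coefficient is
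a nonzero sum $\sum_i\lambda_i\gamma_i$ with a small number of terms, where the
$\lambda_i\in\K\aab{A_1}$ and $\gamma_i\in\K\aab{A_3}$ are small of rank $k-1$. Choose a
word $x$ with $\sum_i(\gamma_i,x)\lambda_i\ne0$. By $(H_{k-1})$, this series has a short
word $v_1$ in its support. Then $\sum_i(\lambda_i,v_1)\gamma_i\ne0$, and this series has a
short word $v'_3$ in its support. Hence $\Phi[v,v']\ne0$ for short words $v,v'$.

But an entry of $\Phi[v,v']$ has the form $\sum_x(f,x)(g,x)$, where
\[
g=\sum_{j\ge0}\sum_w t^j\,W_w(p,q)\ ue^{n+j}vwv'
\]
is recognized by an automaton over $\F[t,W]$ with a small number $s$ of states. If
$\ord f$ is large, then $f$ vanishes in dimension $s$ by Lemma~\ref{lem:eval}(a). The
words $x$ of each fixed length then contribute $0$ to the sum, a contradiction.
\end{proof}

\begin{lemma}\label{lem:split}
For $k\ge2$, $(H_{k-1})$ implies $(H_k')$.
\end{lemma}

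\begin{proof}
Let $f$ be split of rank $k$ and of large order, and let $(u,e)$ be a probe. By
Lemma~\ref{lem:moving} and Theorem~\ref{thm:turn}, the entries of $(\partial_{ue^n}f)^Q$
are small series of rank $k-1$, for a general $Q$ of small dimension. The polynomial
$ue^n$ is a linear combination of short words. So by \eqref{eq:large} the order of these
entries exceeds the bound given by $(H_{k-1})$. They are therefore zero, and
$\partial_{ue^n}f=0$ by Lemma~\ref{lem:eval}(c).

Suppose that $f\ne0$, and let $ww'$ be a shortest word in its support, with
$|w|=n^2(n^2+1)$. By Lemma~\ref{lem:probe}, $(f,ww')$ is a linear combination of
coefficients of $f$ at shorter words and of coefficients of series $\partial_{ue^n}f$.
All of these are zero, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lin}
For $k\ge1$, $(H_k')$ implies $(H_k)$.
\end{lemma}

\begin{proof}
Let $f$ have rank $k$ and large order. Let $Y$ be the row of the variables with
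$\rho(i)=k$, so that $f=Y\beta+f_\ew$ with a scalar column $\beta$ and a split series
$f_\ew$. We may assume $\beta\ne0$. In this proof, $L_a$ and $R_a$ denote the diagonal
blocks belonging to $Y$. Then $Y=\sum_aaYL_a+YR+C$, where $R=\sum_aaR_a$ and the entries of
$C$ are small and split. With $M_a=L_a(I-R)^{-1}$ and $c=C(I-R)^{-1}$, this becomes
\[
Y=c+\sum_aa\,Y M_a .
\]
The $M_a$ are matrices of rational series. As $\partial_a(Yh)=YM_ah+\partial_a(ch)$ for
every column $h$, we get
\[
\partial_wf=Y M^w\beta+f_w,\qquad
f_w=\partial_wf_\ew+\sum_{w=vv',\ v'\ne\ew}\partial_{v'}(c\,M^v\beta).
\]
For short $w$, the series $f_w$ is small and split by Lemmas~\ref{lem:closure}
and~\ref{lem:eval}(d).

The right $\FF$-spaces spanned by $\{M^w\beta:|w|\le j\}$ grow strictly with $j$ until
they are invariant under all $M_a$. So there is a set $V\ni\ew$ of at most $n$ words of
length less than $n$ such that the columns of $H=(M^w\beta)_{w\in V}$ form a basis of an
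invariant space. Inverting a maximal square submatrix gives a small left inverse $H^-$ of
$H$. The matrices $C_a=H^-M_aH$ are small and satisfy $M_aH=HC_a$. For the row
$F=(\partial_wf)_{w\in V}$, the terms with $Y$ cancel in
\[
\partial_aF-F\,C_a=(f_{wa})_{w\in V}-(f_w)_{w\in V}\;C_a .
\]
By (F2), this equation holds at every point where both sides are defined.

Take a general $Q$ of small dimension $\ell$, and apply $(\cdot)^Q$. The right-hand side
becomes a matrix of small split series of rank $k$. By \eqref{eq:large}, the order of the
entries on the left exceeds the bound given by $(H_k')$. So both sides are zero. By
Lemma~\ref{lem:eval}(c), $\partial_aF=FC_a$ holds at the generic point $\Omega$ of every
dimension divisible by $\ell$.

As $\ord f\ge n$, we have $F=\sum_aa\,\partial_aF$. Iterating, we obtain for every
$j\ge1$
\[
F(\Omega)=\sum_{|w|=j}\Omega_w\,F(\Omega)\,C^w(\Omega)
=\sum_{|w|=j}\Omega_w\,F(\Omega)\,H^-(\Omega)\,M^w(\Omega)\,H(\Omega).
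\]
All factors on the right except $H^-(\Omega)$ are power series in the entries of $\Omega$.
Let $q$ be a common denominator of $H^-(\Omega)$. Then $qF(\Omega)$ has no terms of degree
less than $j$, for every $j$. Hence $F(\Omega)=0$. So $f$ vanishes in arbitrarily large
dimensions, and $f=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We now state its consequences for
grammars. A \emph{weighted grammar} has a weight in $\mathbb{Q}$ on each rule. Its series
maps a word to the sum, over its derivation trees, of the products of the weights used.
We assume that there is no cycle of rules of the form $X\to Y$. For a $k$-bounded grammar
all these sums are then finite. If all weights are $1$, the series is $\amb_{G,X}$.

\begin{corollary}\label{cor:corp}
For fixed $k$, each of the following problems is in $\mathsf{coRP}$, and every negative
instance has a witness of polynomial length:
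\begin{enumerate}
\item equality of the series of two weighted $k$-bounded grammars, in particular
multiplicity equivalence;
\item language equivalence of unambiguous $k$-bounded grammars;
\item language equivalence of unambiguous, in particular of deterministic, pushdown
automata that make at most $k$ turns.
\end{enumerate}
The problems remain decidable if $k$ is part of the input.
\end{corollary}

In terms of the introduction: if two chain programs with such grammars differ in
provenance on some database, then they differ on a path of polynomial length.

\section{Regularity}\label{sec:reg}

A rational series has no moving poles at all. So Theorem~\ref{thm:turn} allows us to
remove its turns one after the other.

\begin{theorem}\label{thm:rat}
For every $k$ there is a constant $c$, computable from $k$, with the following property.
If a series of rank $k$ and size $n\ge2$ is rational, then its Hankel rank is at most
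$(|A|+1)^{n^c}$.
\end{theorem}

We need to know that the Hankel rank does not drop when we pass from $g$ to $g^Q$.

\begin{lemma}\label{lem:hankel}
Let $g$ be rational of Hankel rank $r$, and let a minimal representation of $g$ be defined
at the point $Q$ over $\F$ of dimension $\ell$. Then some entry of $g^Q$ has Hankel rank
at least $r/\ell$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rat}]
We use induction on $k$; the case $k=0$ is trivial. Let $f$ have rank $k\ge1$, and suppose
that $f=\alpha(I-\sum_aaA_a)^{-1}\beta$ for a representation of unknown size. For a probe
$(u,e)$, we have
\[
\Phi=\alpha\,A_uA_e^{\,n}\,(I-tA_e)^{-1}\Bigl(I-\sum_aaA_a\Bigr)^{-1}\beta .
\]
All finite poles are roots of $\det(I-tA_e)\in\F[t]$, so none of them moves.

Let $g=\partial_{ue^n}f$. By Theorem~\ref{thm:turn}, the entries of $g^Q$ are small series
of rank $k-1$ over $|A|\ell^2$ letters, for all $Q$ in a nonempty Zariski-open set of
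points of small dimension $\ell$. A minimal representation of $g$ is defined at the zero
point of dimension $\ell$, so we may choose $Q$ such that it is defined at $Q$. The
entries of $g^Q$ are then rational. By the induction hypothesis and
Lemma~\ref{lem:hankel}, the Hankel rank of $g$ is at most $(|A|+1)^s$ for some small $s$.

Let $m=n^2(n^2+1)$. Consider the space spanned by all $\partial_vf$ with $|v|<m$ and by
all derivatives of the series $\partial_{ue^n}f$, where $(u,e)$ ranges over the probes that
Lemma~\ref{lem:probe} provides for the words of length $m$. This space contains $f$, and
by that lemma it is closed under derivatives. Its dimension is at most $(|A|+1)^{s'}$ for
some small $s'$.
\end{proof}

\begin{corollary}\label{cor:reg}
Given $k$ and a weighted $k$-bounded grammar, it is decidable whether its series is
rational. Given $k$ and an unambiguous $k$-bounded grammar, or an unambiguous $k$-turn
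pushdown automaton, it is decidable whether its language is regular.
\end{corollary}

\begin{proof}
Run two searches in parallel. The first enumerates the weighted automata over
$\mathbb{Q}$ and compares each with the given series $f$ by Corollary~\ref{cor:corp}. The
second looks for a nonzero minor of the Hankel matrix $((f,vw))_{v,w}$ whose size exceeds
the bound of Theorem~\ref{thm:rat}. Exactly one of the searches succeeds. In the
unambiguous case, $f$ is the characteristic series of the language, and a language is
regular if and only if its characteristic series is rational \cite{BR11}.
\end{proof}

\appendix
\section{Missing proofs}

\subsection*{Proof of Lemma~\ref{lem:closure}}
We may allow an additional term $yU$ in \eqref{eq:sys}, where $U(j,i)=0$ for
$\rho(j)>\rho(i)$ and $I-U$ is invertible. Multiplying by the block triangular matrix
$(I-U)^{-1}$ removes this term and preserves the rank conditions.

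For linear combinations and products, take the disjoint union of the systems. A linear
combination of variables of rank at most $k$, or a split series of rank $k$, can be made
a new variable of rank $k$. For a variable $y_i$, the column
$z=(I-\sum_aaA_a)^{-1}\beta\,y_i$ satisfies $z=\beta y_i+\sum_aaA_az$. So its entries are
new variables of rank $\rho(i)$. This handles left multiplication by a rational series,
and right multiplication is symmetric. For split series, apply these constructions to the
first or to the second factors. Finally, the constant $1$ is a variable of rank $1$. So
rational series have rank $1$, and for $k\ge2$ a series $g=g\cdot1$ of rank $k-1$ is split
of rank $k$.

\subsection*{Proof of Lemma~\ref{lem:eval}}
(a) Let $m=nd^2$. The map \eqref{eq:jac} is block triangular, and its determinant and
adjugate have degree at most $m$ in $\Omega$. We show by induction on $\rho=\rho(i)$ that
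$\Delta^{2\rho-1}y_i(\Omega)$ is polynomial of degree at most $(2\rho-1)m$. The equations
for the variables of rank at most $\rho$ involve only products $y_jy_l$ with
$\rho(j)+\rho(l)\le\rho$. Multiplied by $\Delta^{2\rho-2}$, these products are polynomial
of degree at most $(2\rho-2)m$. Cramer's rule gives the claim. For the second assertion,
note that $\Delta^{2k-1}f(\Omega)$ has no terms of degree less than $\ord f$.

(b) Write \eqref{eq:sys} entrywise, with $Q_a+X_a$ in place of $a$. This is a system with
an additional term $yU$ as above, where $I-U$ is the invertible map \eqref{eq:jac}. Given a
word $b_1\cdots b_r$, substitute for each letter $b$ the $(r+1)\times(r+1)$ matrix
$\sum_{i:\,b_i=b}E_{i-1,i}$, where the $E_{ij}$ are matrix units. This turns $Q+X$ into a
$Q$-chain, and $y(Q+X)$ into the unique solution at that chain. The upper right block is
the coefficient of $b_1\cdots b_r$.

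(c) Both power series solve \eqref{eq:sys} near the regular point $Q\otimes I$, and the
solution is unique. If $f^Q=0$, then $f$ vanishes in all dimensions $dd'$. Evaluating at
the path matrices from (b), padded with zeros, shows that all coefficients of $f$ are
zero.

(d) Let $v=a_1\cdots a_r$. Apply (b) to the regular point
$Q_a=\sum_{i:\,a_i=a}E_{i-1,i}$ and to $X_a=aE_{rr}$. The entry $(0,r)$ of $f(Q+X)$ is
$\partial_vf$.

\subsection*{Proof of (F1) and (F2)}
Sums and products of matrices $\alpha N^{-1}\beta$ are represented by block triangular
pencils that have the given pencils on the diagonal. So the sizes add up, and the result
is defined wherever the operands are. Up to sign, $\alpha N^{-1}\beta$ is the Schur
complement of $N$ in the pencil
$N'=\left(\begin{smallmatrix}N&\beta\\ \alpha&0\end{smallmatrix}\right)$. Its inverse is
therefore, up to sign, a block of $N'^{-1}$. This proves (F1).

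For (F2), it suffices to treat a scalar identity $\alpha N^{-1}\beta=0$, with $N$ of size
$s$. Then $N'$ is singular over $\FF$. By the defining property of the free field
\cite{Coh06}, $N'$ is the product of an $(s+1)\times s$ and an $s\times(s+1)$ matrix of
polynomials. So $N'(Q)$ has rank at most $sd$ at every point $Q$ of dimension $d$. If
$N(Q)$ is invertible, the Schur complement at $Q$ must be zero.

\subsection*{Proof of Lemma~\ref{lem:probe}}
Cut the word into blocks $v_1,\dots,v_{n^2}$ of length $n^2+1$. The $n^2+1$ matrices $L^x$,
for the nonempty prefixes $x$ of $v_i$, are linearly dependent. Take a dependence in which
the longest prefix has coefficient $1$, and multiply it by the rest of $v_i$. This gives a
polynomial $e_i$ with $L^{e_i}=0$ that is the sum of $v_i$ and of multiples of at most
$n^2$ shorter nonempty words. The given word differs from $e_1\cdots e_{n^2}$ by a linear
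combination of shorter words.

Consider the free nonunital algebra on $z_1,\dots,z_{n^2}$. By the Nagata--Higman theorem,
$z_1\cdots z_{n^2}$ lies in the ideal generated by all $n$-th powers. Taking multilinear
parts, it is a linear combination of terms
\[
x\,\Bigl(\sum_{\pi\in\mathfrak S_n}m_{\pi(1)}\cdots m_{\pi(n)}\Bigr)\,x'
=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{n-|I|}\;x\,\Bigl(\sum_{i\in I}m_i\Bigr)^{n}x' .
\]
Here $x,x',m_1,\dots,m_n$ are monomials that together use each $z_i$ once, and the $m_i$
are nonempty. The number of terms on the right, over all choices, is $2^{O(n^2\log n)}$.
Now substitute $e_i$ for $z_i$. Then $x$ and $\sum_{i\in I}m_i$ become polynomials $u$ and
$e$ with small acyclic automata, and $e$ satisfies $(e,\ew)=0$ and $L^e=0$.

\subsection*{Proof of Corollary~\ref{cor:corp}}
For a variable $X$ of a $k$-bounded grammar, let $\rho(X)$ be the maximal number of
variables in a sentential form derivable from $X$. Then $1\le\rho(X)\le k$, and each rule
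$X\to u_0X_1u_1\cdots X_ru_r$ satisfies $\sum_i\rho(X_i)\le\rho(X)$. Introduce auxiliary
variables that attach one letter at a time to some $X_i$, or to the constant $1$ if $r=0$,
and that multiply two factors at a time. The first step keeps the rank and the second adds
ranks. Rules $X\to Y$ contribute a term $yU$ with $U$ nilpotent, which we remove as above.
The difference $f$ of the two given series is thus of rank $k$ and of linear size.

By Theorem~\ref{thm:main}, it suffices to test all coefficients up to a length $N$ that is
computable, and polynomial for fixed $k$. This is done as in \cite{BW05,Mak22}. Evaluate
$f$ at the point $Q_a=\sum_{i=1}^Nx_{a,i}E_{i-1,i}$, where the $x_{a,i}$ are
indeterminates. Distinct words of length at most $N$ give distinct monomials in the first
row of $f(Q)$. Solving the system rank by rank, and diagonal by diagonal, yields an
arithmetic circuit of polynomial size for this row. Identity testing for such circuits is
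in $\mathsf{coRP}$. This proves 1. For 2, remove useless variables. An unambiguous grammar
then has no cycles, and its ambiguity is the characteristic series of its language.

For 3, we use the usual construction \cite{GS66}. Adding an end marker and at most one
turn, we may assume that the automaton empties its stack before accepting. We may also
assume that each move pushes one symbol, pops one symbol, or leaves the stack unchanged.
For states $p,q$, a stack symbol $Z$ and $j\le k+1$, introduce a variable for the runs
from $p$ to $q$ that begin and end with the same occurrence of $Z$ on top and make exactly
$j$ turns. Its rules first strip the stack-preserving moves from the left end, and then
from the right end. Next they either strip a matching push and pop, or cut the run at its
first return to the initial height, into two runs with at least one turn each. Auxiliary
variables record the current phase. This grammar has polynomial size and is
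$(k+1)$-bounded, and its derivation trees correspond bijectively to the accepting runs.

\subsection*{Proof of Lemma~\ref{lem:hankel}}
Let $g=\alpha(I-\sum_aaA_a)^{-1}\beta$ be minimal, and put
$K=(I-\sum_aQ_a\otimes A_a)^{-1}$. The matrix $g^Q$ has a representation of size $\ell r$
with initial matrix $I\otimes\alpha$, transition matrices $K(E_{ij}\otimes A_a)$, and final
matrix $K(I\otimes\beta)$. We show that it is minimal.

The columns reachable from the final matrix span $KV$, where $V$ is the least space that
contains the columns of $I\otimes\beta$ and is invariant under all $(E_{ij}\otimes A_a)K$.
By construction, $V$ is invariant under all $E_{ij}\otimes I$. So $V=\F^\ell\otimes V_0$ for
a space $V_0$ containing $\beta$. From $K=I+\sum_a(Q_a\otimes A_a)K$ we get
$KV\subseteq V$, and hence $KV=V$. Then $(I\otimes A_a)V=(I\otimes A_a)KV\subseteq V$. So
$V_0$ is invariant under all $A_a$, and $V_0=\F^r$ by minimality. The argument for rows is
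symmetric.

On the other hand, the direct sum of minimal representations of the $\ell^2$ entries also
represents $g^Q$. So the Hankel ranks of the entries add up to at least $\ell r$.

\end{document}
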